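\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\bs}{\mathbb{N}^\omega}
\newcommand{\D}{\mathbb{D}}
\newcommand{\s}{\subseteq}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Cpt}{\mathsf{Cpt}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\CM}{\mathsf{CM}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\add}{add}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
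\newtheorem{fact}[theorem]{Fact}
\newtheorem*{introA}{Theorem~\ref{t:nonmeasurable}}
\newtheorem*{introB}{Theorem~\ref{t:hechler}}

\title{On the implications between the four notions of universally Baire sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Universal Baireness asks that all continuous preimages of a set have the property of Baire, and its meaning depends on which domains are allowed. Elekes and P\'alfy reduced the definitions in use to four, given by arbitrary, compact, Polish and compact metrizable domains, and they separated these under the Continuum Hypothesis. We determine for each of the twelve implications between the four notions whether it is provable in $ZFC$, refutable in $ZFC$, or independent.

First, we construct in $ZFC$ a Polish-universally Baire set that is not Lebesgue measurable. This refutes four of the implications outright.

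Second, we prove that compact domains and arbitrary domains give the same notion in the Hechler model. They give different notions whenever $\bb=\aleph_1$, in particular in the Miller model.

These results answer nine questions of Elekes and P\'alfy.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The term \emph{universally Baire} has been attached to several regularity properties of subsets of Polish spaces. They all fit the following scheme.

\begin{definition}
Let $\mathcal{F}$ be a class of topological spaces. A subset $A$ of a Polish space $X$ is \emph{$\mathcal{F}$-universally Baire} if, whenever $Y\in\mathcal{F}$ and $f:Y\to X$ is continuous, $f^{-1}(A)$ has the property of Baire in $Y$.

Taking for $\mathcal{F}$ all topological spaces, all compact spaces, all Polish spaces and all compact metrizable spaces, we get the \emph{topological-}, \emph{compact-}, \emph{Polish-} and \emph{compact metrizable-universally Baire} sets. We denote these families by $\Top(X)$, $\Cpt(X)$, $\Pol(X)$ and $\CM(X)$.
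\end{definition}

The first family is the one studied by Feng, Magidor and Woodin \cite{FMW}. Directly from the definition,
\[
\Top(X)\s\Cpt(X)\s\CM(X)\qquad\text{and}\qquad\Top(X)\s\Pol(X)\s\CM(X).
\]
The main theorem of Elekes and P\'alfy \cite[Theorem 4.1]{EP} says that the variants found in the literature all reduce to these four, and that the four are pairwise different under the Continuum Hypothesis (CH). They also proved that $\Pol=\CM$ in the Miller model. For the other five pairs they left open whether an additional hypothesis is needed to tell the two notions apart. In particular, their results left room for a model in which all four coincide.

Our main result settles this. An implication between two notions is understood to be asserted for all Polish spaces, and independence statements assume that $ZFC$ is consistent.

\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
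\item\label{m1} In $ZFC$, $\Pol(X)\not\s\Cpt(X)$ for every uncountable Polish space $X$.
\item\label{m2} In the Hechler model $\Top(X)=\Cpt(X)$ for every Polish space $X$, and
\[
\Top(\bs)=\Cpt(\bs)\subsetneq\Pol(\bs)\subsetneq\CM(\bs).
\]
\item\label{m3} In the Miller model
\[
\Top(\bs)\subsetneq\Cpt(\bs)\subsetneq\Pol(\bs)=\CM(\bs).
\]
\item\label{m4} If $\cc\le\aleph_2$, then at least three of the four families are distinct for $X=\bs$.
\end{enumerate}
The status in $ZFC$ of the implication from a row to a column is as follows.
\begin{center}
\begin{tabular}{c|cccc}
$\Rightarrow$ & $\Top$ & $\Cpt$ & $\Pol$ & $\CM$\\ \hline
$\Top$ & & provable & provable & provable\\
$\Cpt$ & \textbf{independent} & & independent & provable\\
$\Pol$ & \textbf{refutable} & \textbf{refutable} & & provable\\
$\CM$ & \textbf{refutable} & \textbf{refutable} & independent &
\end{tabular}
\end{center}
\end{theorem}

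The five entries in boldface are new. The remaining entries, and the equality in \ref{m3}, follow from \cite{EP}.

Part \ref{m1} comes from a stronger statement. It solves the category dual, posed in \cite[Question 14.7]{EP}, of the old problem whether $ZFC$ provides a universally measurable set without the property of Baire.

\begin{introA}
For every nonatomic Borel probability measure $\mu$ on a Polish space $X$ there is a set in $\Pol(X)$ that is not $\mu$-measurable.
\end{introA}

Part \ref{m2} comes from a reflection principle: in the Hechler model, a failure of universal Baireness is always visible on a set of size $\aleph_1$. The proof needs no large cardinals and allows the continuum to be arbitrarily large.

\begin{introB}
Let $\kappa$ be an uncountable regular cardinal with $\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$. After the finite support iteration of Hechler forcing of length $\kappa$, the following are equivalent for $A\s\bs$:
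\begin{enumerate}[label=(\roman*)]
\item $A\in\Top(\bs)$;
\item $A\in\Cpt(\bs)$;
\item for every $Z\s\bs$ with $|Z|<\kappa$ there is $B\in\Top(\bs)$ with $A\cap Z=B\cap Z$.
\end{enumerate}
Moreover, $\Top(X)=\Cpt(X)$ for every Polish space $X$ in this model.
\end{introB}

Section \ref{s:prelim} lists the results we quote, and Section \ref{s:history} describes the earlier work behind the proofs. The $ZFC$ examples are in Section \ref{s:zfc}, the consistent examples are in Section \ref{s:negative}, and the forcing argument is in Section \ref{s:hechler}. Section \ref{s:concluding} assembles Theorem \ref{t:main} and goes through the questions of \cite{EP}. Section \ref{s:open} records what remains open.

\section{Notations and preliminaries}\label{s:prelim}

We use \cite{Ke} for descriptive set theory and \cite{Je,BJ} for forcing. Compact spaces need not be Hausdorff. Cardinals carry the discrete topology. We write $s\prec t$ if $s$ is an initial segment of $t$, and $[s]$ for the set of infinite sequences extending $s$. For a tree $T$ on $\N\times\eta$, where $\eta$ is an ordinal, $\pr(T)$ is the set of $x\in\bs$ such that $(x,b)$ is a branch of $T$ for some $b\in\eta^\omega$. The statement $x\in\pr(T)$ is absolute between transitive models containing $x$ and $T$.

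For $f,g\in\bs$ we write $f\le^* g$ if $f(n)\le g(n)$ for all but finitely many $n$. The least size of a $\le^*$-unbounded set is $\bb$, and the least size of a nonmeager subset of $\bs$ is $\non(\mathcal{M})$. The $\le^*$-bounded sets are exactly the subsets of $\sigma$-compact subsets of $\bs$. They are meager, so $\aleph_1\le\bb\le\non(\mathcal{M})\le\cc$. For $s\in\N^{<\omega}$ and $f\in\bs$ put
\[
[s,f]=\{x\in[s] \mid x(n)\ge f(n)\text{ for all }n\ge|s|\}.
\]

The \emph{Hechler model} is the extension of a model of CH by the finite support iteration of Hechler forcing of length $\omega_2$. The \emph{Miller model} is defined in the same way, with Miller forcing and countable support. It satisfies $\bb=\aleph_1$; see \cite{BJ}.

Each of our four families is a $\sigma$-algebra containing the Borel sets. We quote the following from \cite{EP}, where several of the items are traced to earlier authors.

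\begin{fact}\label{f:EP}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{trans} If $A$ has the property of Baire in a subspace $Y$ of a space $Z$, and $Y$ has it in $Z$, then $A$ has it in $Z$ \textup{(Lemma 4.3)}.
\item\label{test} $\Top(X)$ consists of the $\{\lambda^\omega\mid\lambda\text{ is an infinite cardinal}\}$-universally Baire sets, and $\CM(X)$ of the $\{2^\omega\}$-universally Baire sets \textup{(Theorem 4.1)}.
\item\label{sigma} If $X$ is $\sigma$-compact, then $\Top(X)=\Cpt(X)$ and $\Pol(X)=\CM(X)$ \textup{(Theorem 5.1)}.
\item\label{borel} $\Top$ and $\Pol$ are closed under preimages by Borel maps between Polish spaces \textup{(Corollary 6.11)}.
\item\label{small} Sets of size less than $\non(\mathcal{M})$ are Polish-universally Baire \textup{(proof of Example 4.13)}.
\item\label{luzin} Under CH, $\Cpt(\bs)\not\s\Pol(\bs)$ \textup{(Example 4.10)}.
\item\label{miller} In the Miller model, $\Pol(X)=\CM(X)$ for all Polish $X$ \textup{(Theorem 10.1)}.
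\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Section 2]{FMW}}]\label{f:FMW}
Topological-universally Baire sets are universally measurable. A set $A\s\bs$ belongs to $\Top(\bs)$ if and only if for every forcing notion $\mathbb{Q}$ there are trees $T_0,T_1$ such that $\pr(T_0)=A$, $\pr(T_1)=\bs\setminus A$, and $\mathbb{Q}$ forces $\pr(T_0)\cup\pr(T_1)=\bs$.
\end{fact}

Call $T_0,T_1$ \emph{$\nu$-complementing} if every forcing notion of size at most $\nu$ forces $\pr(T_0)\cup\pr(T_1)=\bs$. Applying Fact \ref{f:FMW} to the disjoint sum of all forcing notions on subsets of $\nu$, we may take the trees to be $\nu$-complementing for any given $\nu$.

\begin{lemma}\label{l:compact}
Let $A$ be a subset of a Polish space $X$.
\begin{enumerate}[label=(\arabic*)]
\item If $A\in\Cpt(X)$, then $A\cap E\in\Top(X)$ for every $\sigma$-compact $E\s X$, and $A$ is universally measurable.
\item If $A\cap K\in\Top(X)$ for every compact $K\s X$, then $A\in\Cpt(X)$. The same holds with $\Pol$ and $\CM$ in place of $\Top$ and $\Cpt$.
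\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K\s X$ be compact. Then $A\cap K\in\Cpt(K)=\Top(K)$. For any continuous $f:Y\to X$, the set $f^{-1}(A\cap K)$ therefore has the property of Baire in the closed set $f^{-1}(K)$, and so in $Y$ by Fact \ref{f:EP}\ref{trans}. Thus $A\cap K\in\Top(X)$, and we can take countable unions. Every Borel probability measure on $X$ concentrates on a $\sigma$-compact set, so $A$ is universally measurable by Fact \ref{f:FMW}.

(2) If $Y$ is compact and $f:Y\to X$ is continuous, then $f(Y)$ is compact and $f^{-1}(A)=f^{-1}(A\cap f(Y))$.
\end{proof}

\section{A brief overview of earlier work}\label{s:history}

The closest earlier work is \cite{EP}, to which we refer for the history of the definitions. Polish-universally Baire nonmeasurable sets are obtained there from a Sierpi\'nski set, from each of three assumptions on cardinal invariants, one of which is $\add(\mathcal{N})<\add(\mathcal{M})$. Our example combines two ideas from those proofs. One is to slice a short nonnull union of null sets into layers, as in \cite[Example 4.12]{EP}. The other is that a dense $G_\delta$ set is comeager, as used in \cite[Example 4.9]{EP}. The additional point is that the closures of a well-ordered chain of $G_\delta$ sets take only countably many values, which removes the need for any hypothesis. The nonmeasurable union of layers is then an instance of the Four Poles Theorem \cite{4P}.

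Polish-universally Baire sets appear as \emph{universally categorical} sets in the work of Larson and Shelah \cite{LS}, who show that consistently they are all $\mathbf{\Delta}^1_2$. That paper and the earlier one by Larson, Neeman and Shelah \cite{LNS} recover a set in a forcing extension from the Borel sets coded in an intermediate model. Section \ref{ss:iteration} adapts this idea to trees. More recently, Guo \cite{Guo} proved the tree characterization of Fact \ref{f:FMW} in $ZF$; that work concerns a different question.

Whether the complexity of a subset of $\bs$ can be read off from its intersections with compact sets was studied for the projective classes by Kunen and Miller \cite{KM} and by Becker \cite{Be}. Theorem \ref{t:hechler} is an analogue for universal Baireness. The general plan of trapping the reals of an intermediate model in a $\sigma$-compact set, and then pulling a description back by the definability of forcing, should be credited to that line of work. The main new step is the downward absoluteness in Lemma \ref{l:down}. Its proof uses the absoluteness of Suslin ccc iterations due to Judah and Shelah \cite{JS}, and the familiar method of generically correct countable hulls; see \cite{FMW,St}.

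\section{Separating the notions in \texorpdfstring{$ZFC$}{ZFC}}\label{s:zfc}

This section is devoted to the following theorem.

\begin{theorem}\label{t:nonmeasurable}
For every nonatomic Borel probability measure $\mu$ on a Polish space $X$ there is a set in $\Pol(X)$ that is not $\mu$-measurable.
\end{theorem}

\subsection{Chains of \texorpdfstring{$G_\delta$}{G-delta} sets}

\begin{lemma}\label{l:chain}
Let $\kappa$ be an ordinal and let $\langle G_\alpha\mid\alpha<\kappa\rangle$ be an increasing sequence of $G_\delta$ subsets of a Polish space $X$. For $x\in\bigcup_{\alpha<\kappa}G_\alpha$ let $\rho(x)$ be the least $\alpha$ with $x\in G_\alpha$. Then $\rho^{-1}(S)\in\Pol(X)$ for every $S\s\kappa$.
\end{lemma}

\begin{proof}
If $Y$ is Polish and $f:Y\to X$ is continuous, then the sets $f^{-1}(G_\alpha)$ form a chain of the same kind, with rank function $\rho\circ f$. So it suffices to show that $\rho^{-1}(S)$ has the property of Baire in $X$.

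Put $F_\alpha=\overline{G_\alpha}$ and
\[
J=\{\alpha<\kappa\mid F_\alpha\neq F_\beta\text{ for all }\beta<\alpha\}.
\]
The sets $F_\alpha$ are strictly increasing along $J$. If $\alpha\in J$ has a successor $\alpha'$ in $J$, pick a member of a fixed countable base that meets $F_{\alpha'}$ and misses $F_\alpha$. Different ordinals $\alpha$ receive different basic sets, so $J$ is countable.

Each $F_\beta\setminus G_\beta$ is an $F_\sigma$ set with empty interior. Hence
\[
E=\bigcup_{\beta\in J}(F_\beta\setminus G_\beta)
\]
is meager. Suppose that $x\notin E$ and $\rho(x)=\alpha$. Let $\beta\le\alpha$ be least with $F_\beta=F_\alpha$. Then $\beta\in J$ and $x\in F_\beta\setminus E\s G_\beta$, so $\beta=\alpha$. Thus outside $E$ the function $\rho$ takes values only in $J$. It follows that $\rho^{-1}(S)$ agrees outside $E$ with the Borel set
\[
\bigcup_{\alpha\in S\cap J}\Big(G_\alpha\setminus\bigcup_{\beta\in J\cap\alpha}G_\beta\Big).\qedhere
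\]
\end{proof}

\subsection{A nonmeasurable example}

\begin{proof}[Proof of Theorem \ref{t:nonmeasurable}]
Let $\kappa$ be the least cardinal for which there are $\mu$-null sets $N_\alpha$ $(\alpha<\kappa)$ whose union is not null. Since points are null, $\kappa$ exists and $\aleph_1\le\kappa\le\cc$. By the minimality of $\kappa$ we can recursively choose null $G_\delta$ sets
\[
G_\alpha\supseteq N_\alpha\cup\bigcup_{\beta<\alpha}G_\beta\qquad(\alpha<\kappa).
\]
Their union $Z$ is not null. Let $\rho:Z\to\kappa$ be as in Lemma \ref{l:chain}, fix an injection $\iota:\kappa\to2^\omega$, and put $\varphi=\iota\circ\rho$. Every fiber of $\varphi$ is null, and $\varphi^{-1}(D)\in\Pol(X)$ for every $D\s2^\omega$.

Suppose that all the sets $\varphi^{-1}(D)$ are $\mu$-measurable. Then $Z$ is measurable, $\mu(Z)>0$, and $\varphi$ is a measurable function. Split $2^\omega$ into two Bernstein sets. One of them, say $D$, satisfies $\mu(\varphi^{-1}(D))>0$. By Lusin's theorem there is a compact $K\s\varphi^{-1}(D)$ of positive measure on which $\varphi$ is continuous. Then $\varphi(K)$ is a compact subset of a Bernstein set, so it is countable. Hence $K$ is covered by countably many null fibers, a contradiction.
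\end{proof}

\begin{corollary}\label{c:zfc}
If $X$ is an uncountable Polish space, then $\Pol(X)\not\s\Cpt(X)$. If $X$ is also $\sigma$-compact, then
\[
\Top(X)=\Cpt(X)\subsetneq\Pol(X)=\CM(X).
\]
\end{corollary}

\begin{proof}
The space $X$ carries a nonatomic Borel probability measure. Apply Theorem \ref{t:nonmeasurable}, Lemma \ref{l:compact} and Fact \ref{f:EP}\ref{sigma}.
\end{proof}

So CH can be deleted from the second main theorem of Elekes and P\'alfy \cite[Theorem 5.1]{EP}.

\subsection{A universally measurable example}

Measurability is not the only obstruction. The next example transfers the classical stationary set argument of A.~H.~Stone \cite{Sto} to codes of ordinals, and may well be known to specialists. It is not used later.

\begin{ex}
There is a universally measurable set in $\Pol(2^{\omega\times\omega})\setminus\Cpt(2^{\omega\times\omega})$.
\end{ex}

\begin{proof}
Let $WO$ be the coanalytic set of strict well-orderings of $\omega$, and let $|w|$ be the order type of $w\in WO$. Fix a stationary, co-stationary $S\s\omega_1$ and put $A=\{w\in WO\mid |w|\in S\}$.

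Let $Y$ be Polish and let $f:Y\to2^{\omega\times\omega}$ be continuous. The coanalytic set $f^{-1}(WO)$ has a Borel subset $B$ with $f^{-1}(WO)\setminus B$ meager. By the boundedness theorem \cite[Section 31]{Ke}, the analytic set $f(B)$ contains only countably many order types. Each order type defines a Borel set, so $f^{-1}(A)\cap B$ is Borel. Hence $A$ is Polish-universally Baire. The same argument with null sets shows that $A$ is universally measurable.

Now let $Y$ be the closed subspace of $\omega_1^\omega$ consisting of the injective sequences. The map $f(h)=\{(m,n)\mid h(m)<h(n)\}$ is continuous on $Y$. Let $s$ be a finite injective sequence and let $O_n$ $(n\in\omega)$ be dense open in $Y$. For each finite injective $t$ choose a finite injective $t^n\succ t$ with $[t^n]\cap Y\s O_n$.

For club many limit ordinals $\delta<\omega_1$ we have $\ran(s)\s\delta$, and $\ran(t)\s\delta$ implies $\ran(t^n)\s\delta$ for all $n$. Fix such a $\delta$ and an enumeration of it in type $\omega$. Starting from $s$, alternately apply the maps $t\mapsto t^n$ and append the first unused element of $\delta$. This produces $h\in[s]\cap\bigcap_nO_n$ with $|f(h)|=\delta$. We may take $\delta$ in $S$ or outside $S$. So $f^{-1}(A)$ and its complement are both nonmeager in every nonempty open set, and $f^{-1}(A)$ lacks the property of Baire. By Fact \ref{f:EP}\ref{sigma}, $A$ is not compact-universally Baire.
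\end{proof}

\section{Consistent negative results}\label{s:negative}

We next weaken the hypotheses under which $\Top\neq\Cpt$ and $\Pol\neq\CM$.

\begin{theorem}\label{t:b1}
If $\bb=\aleph_1$, then there is a set in $\big(\Cpt(\bs)\cap\Pol(\bs)\big)\setminus\Top(\bs)$.
\end{theorem}

\begin{proof}
Let $\langle f_\alpha\mid\alpha<\omega_1\rangle$ be $\le^*$-increasing and unbounded. The sets
\[
G_\alpha=\{x\in\bs\mid x(n)<f_\alpha(n)\text{ for infinitely many }n\}
\]
are $G_\delta$, they increase with $\alpha$, and they cover $\bs$. Let $\rho:\bs\to\omega_1$ be as in Lemma \ref{l:chain}. Then $\rho^{-1}(S)\in\Pol(\bs)$ for every $S\s\omega_1$.

A compact $K\s\bs$ is pointwise bounded by some $g$, and $g\in G_\alpha$ implies $K\s G_\alpha$. So $\rho$ takes only countably many values on $K$. The fibers of $\rho$ are Borel, hence so is $\rho^{-1}(S)\cap K$. By Lemma \ref{l:compact}, $\rho^{-1}(S)\in\Cpt(\bs)$ for every $S$.

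Let $Y$ be the set $\bs$ with the topology whose base consists of the sets $[s,f]$. The identity map $Y\to\bs$ is continuous, so it is enough to find $S$ such that $\rho^{-1}(S)$ lacks the property of Baire in $Y$. We use three properties of $Y$.
\begin{itemize}
\item It is a Baire space: a decreasing sequence of sets $[s_n,g_n]$ with $|s_n|\to\infty$ has $\bigcup_ns_n$ in its intersection.
\item It is ccc: any two basic sets with the same $s$ intersect.
\item Each $G_\alpha$ is nowhere dense in $Y$: it misses $[s,\max(f,f_\alpha)]\s[s,f]$.
\end{itemize}
Take an Ulam matrix, that is, sets $S_{n,\xi}\s\omega_1$ $(n\in\omega,\ \xi<\omega_1)$ such that $\bigcup_nS_{n,\xi}=\omega_1\setminus(\xi+1)$ and $S_{n,\xi}\cap S_{n,\eta}=\emptyset$ for $\xi\neq\eta$. For each $\xi$ the set $\bigcup_n\rho^{-1}(S_{n,\xi})=Y\setminus G_\xi$ is nonmeager. So for some $n$, uncountably many of the disjoint sets $\rho^{-1}(S_{n,\xi})$ are nonmeager. If they all had the property of Baire, each would be comeager in a nonempty open set. These open sets would be pairwise disjoint, because $Y$ is a Baire space. This contradicts the ccc.
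\end{proof}

The second example is the usual Luzin-type construction.

\begin{lemma}\label{l:bc}
If $\bb=\cc$, then $\CM(\bs)\neq\Pol(\bs)$.
\end{lemma}

\begin{proof}
List the meager $F_\sigma$ sets as $\{M_\alpha\mid\alpha<\cc\}$ and the elements of $\bs$ as $\{g_\alpha\mid\alpha<\cc\}$. For each $\alpha$ the set $\{x\mid x\le^*g_\beta\text{ for some }\beta\le\alpha\}$ is bounded, hence meager. Pick $x_\alpha$ outside this set and outside $M_\alpha$, and put $A=\{x_\alpha\mid\alpha<\cc\}$.

Every compact set meets $A$ in fewer than $\cc=\non(\mathcal{M})$ points. So $A\in\CM(\bs)$ by Fact \ref{f:EP}\ref{small} and Lemma \ref{l:compact}. On the other hand, $A$ is nonmeager and contains no Cantor set, so it lacks the property of Baire.
\end{proof}

\section{Compact and arbitrary domains in the Hechler model}\label{s:hechler}

We now prove the consistency result announced in the introduction.

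\begin{theorem}\label{t:hechler}
Let $\kappa$ be an uncountable regular cardinal with $\nu^{\aleph_0}<\kappa$ for all $\nu<\kappa$. After the finite support iteration of Hechler forcing of length $\kappa$, the following are equivalent for $A\s\bs$:
\begin{enumerate}[label=(\roman*)]
\item\label{h1} $A\in\Top(\bs)$;
\item\label{h2} $A\in\Cpt(\bs)$;
\item\label{h3} for every $Z\s\bs$ with $|Z|<\kappa$ there is $B\in\Top(\bs)$ with $A\cap Z=B\cap Z$.
\end{enumerate}
Moreover, $\Top(X)=\Cpt(X)$ for every Polish space $X$ in this model.
\end{theorem}

The work lies in \ref{h3} $\Rightarrow$ \ref{h1}. We show that the trace of $A$ on a suitable intermediate model is universally Baire there, and that the trees witnessing this project to $A$ and its complement in the final model.

Throughout the section, a \emph{model} is a transitive model of a sufficiently large finite fragment of $ZFC$. As usual, we speak of generic filters over $V$ as a way of stating facts about the forcing relation.

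\subsection{Subsequences of Hechler reals}

Hechler forcing $\D$ is the set $\N^{<\omega}\times\bs$, where $(t,g)\le(s,f)$ if $s\prec t$, $g\ge f$ pointwise, and $t(n)\ge f(n)$ for $|s|\le n<|t|$. It is ccc. The generic real $d$ determines the generic filter, which is $\{(s,f)\mid d\in[s,f]\}$.

Let $\D_\gamma$ be the finite support iteration of $\D$ of length $\gamma$. A sequence $\vec d=\langle d_\xi\mid\xi<\gamma\rangle$ is \emph{Hechler over} a model $M$ if it is the sequence of generic reals of an $M$-generic filter on $\D_\gamma^M$. This filter is unique, and we denote it by $G_M(\vec d\,)$. Indeed, it is determined recursively: a condition $q$ belongs to it if and only if for all $\xi\in\dom(q)$ we have $d_\xi\in[s,f]$, where $(s,f)$ is the value of the name $q(\xi)$ under $G_M(\vec d\res\xi)$.

The following lemma is a form of the results of \cite{JS}. We prove the version that we need.

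\begin{lemma}\label{l:sub}
Let $M\s N$ be models such that either $M\in N$ or $N$ is a generic extension of $M$. Let $\delta\in M$ and $\gamma\in N$ be ordinals, and let $e\in N$ be a strictly increasing map from $\delta$ to $\gamma$.
\begin{enumerate}[label=(\arabic*)]
\item If $\vec d$ is Hechler over $N$ and has length $\gamma$, then $\vec d\circ e$ is Hechler over $M$.
\item For each $q\in\D_\delta^M$, some condition in $\D_\gamma^N$ forces $q\in G_M(\vec d\circ e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that a single Hechler real over a model is Hechler over every smaller model. Indeed, a maximal antichain of $\D$ in the smaller model is countable there, and the predensity of a countable subset of $\D$ is a $\Pi^1_1$ statement, hence absolute.

We argue by induction on $\delta$, the case $\delta=0$ being trivial. Write $\vec c=\vec d\circ e$. By the induction hypothesis, for each $i<\delta$ the sequence $\vec c\res i$ is Hechler over $M$. Put $g_i=G_M(\vec c\res i)$ and observe that $M[g_i]\s N[\vec d\res e(i)]$. We will use the following extension property.

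\begin{itemize}
\item[$(*)$] Let $q\in\D_\delta^M$ and $i<\delta$. Suppose that $\vec d\res e(i)$ is a given Hechler sequence over $N$ with $q\res i\in g_i$. Then it can be continued to a Hechler sequence $\vec d$ over $N$ of length $\gamma$ such that $c_j\in[q(j)^{g_j}]$ for all $j\in\dom(q)\setminus i$.
\end{itemize}
To see this, go through the finitely many such $j$ in increasing order. Continue the sequence generically up to $e(j)$. The Hechler condition $q(j)^{g_j}$ now lies in $N[\vec d\res e(j)]$, and we choose $d_{e(j)}$ generic below it. After the last $j$, continue generically up to $\gamma$.

We prove (1). If $\delta=i+1$, then $c_i$ is Hechler over $N[\vec d\res e(i)]$, hence over $M[g_i]$, as required.

Let $\delta$ be a limit ordinal. We may assume that $\gamma=\sup\ran(e)$. The set $g=\bigcup_{i<\delta}g_i$ is a filter on $\D_\delta^M$, and we must show that it meets every dense $D\in M$. Let $r\in\D_\gamma^N$. Choose $i<\delta$ with $r\in\D_{e(i)}^N$, and choose $\vec d\res e(i)$ whose filter contains $r$. The set $\{q\res i\mid q\in D\}$ is dense in $\D_i^M$, so there is $q\in D$ with $q\res i\in g_i$. By $(*)$ the sequence can be continued so that $q\in g$. Hence no condition $r$ forces $g\cap D=\emptyset$, and (1) follows.

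Part (2) follows from (1) and $(*)$ with $i=0$.
\end{proof}

\subsection{Downward absoluteness}

\begin{lemma}\label{l:down}
Let $\gamma$ be an ordinal and let $G$ be $\D_\gamma$-generic over $V$. Suppose that $B\s\bs$ is topological-universally Baire in $V[G]$ and that $A=B\cap V$ belongs to $V$. Then $A$ is topological-universally Baire in $V$.
\end{lemma}

\begin{proof}
In $V$, put $A_0=A$ and $A_1=\bs\setminus A$, and fix an infinite cardinal $\lambda$ and a continuous $f:\lambda^\omega\to\bs$. By Fact \ref{f:EP}\ref{test} it suffices to show that $f^{-1}(A)$ has the property of Baire.

Let $\mathbb{C}$ be $\lambda^{<\omega}$ ordered by extension. Let $\dot x$ be the $\mathbb{C}$-name for a real such that $s\Vdash u\prec\dot x$ whenever $f([s])\s[u]$. Put
\[
\mathbb{P}=\mathbb{C}*\dot{\D}_\gamma,
\]
where the second factor is computed in the extension by $\mathbb{C}$. By Lemma \ref{l:sub} with $e$ the identity, the Hechler sequence $\vec c$ added by the second factor is also Hechler over $V$. Let $\dot\Gamma$ be a $\mathbb{P}$-name for $G_V(\vec c\,)$, and let $\nu$ be the size of the Boolean completion of $\mathbb{P}$.

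Apply Fact \ref{f:FMW} to $B$ in $V[G]$. We obtain $p\in G$ and $\D_\gamma$-names $\dot T_0,\dot T_1$ for trees such that $p$ forces:
\begin{enumerate}[label=(\alph*)]
\item\label{da} $\dot T_0$ and $\dot T_1$ are $\nu$-complementing;
\item\label{db} every real of $V$ that lies in $\pr(\dot T_k)$ belongs to $A_k$, for $k=0,1$.
\end{enumerate}
From now on we work in $V$, and $G$ plays no further role. For $k=0,1$ let $O_k\s\lambda^\omega$ be the union of the sets $[s]$ for which there is $\dot q$ with
\begin{equation}\label{e:force}
(s,\dot q)\Vdash_{\mathbb{P}}\ p\in\dot\Gamma\ \text{ and }\ \dot x\in\pr\big(\dot T_k^{\dot\Gamma}\big).
\end{equation}

\begin{claim}\label{c:dense}
The open set $O_0\cup O_1$ is dense in $\lambda^\omega$.
\end{claim}

\begin{proof}
Given $s\in\mathbb{C}$, let $H\ni s$ be $\mathbb{C}$-generic over $V$. By Lemma \ref{l:sub}(2) there is a Hechler sequence $\vec c$ over $V[H]$ such that $p\in\Gamma=G_V(\vec c\,)$. By the intermediate model theorem \cite[Lemma 15.43]{Je}, $V[H][\vec c\,]$ is a generic extension of $V[\Gamma]$ by a quotient of the Boolean completion of $\mathbb{P}$. This quotient has size at most $\nu$. So \ref{da} gives $\dot x^H\in\pr(\dot T_k^\Gamma)$ for some $k$. Some condition of $\mathbb{P}$ whose first coordinate extends $s$ therefore satisfies \eqref{e:force}.
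\end{proof}

Choose $\theta$ such that $V_\theta$ is a model that contains all the objects named so far and is correct about the forcing statements above. Expand $(V_\theta,\in)$ by constants for these objects and by Skolem functions. For $h\in\lambda^\omega$ let $M_h\prec V_\theta$ be the Skolem hull of $\ran(h)$. It is countable. Call $h$ \emph{good} if every dense subset of $\mathbb{C}$ that belongs to $M_h$ contains an initial segment of $h$.

\begin{claim}\label{c:good}
The good points form a comeager subset of $\lambda^\omega$.
\end{claim}

\begin{proof}
For a Skolem term $t$ in $n$ variables, consider the set of those $h$ for which $t(h(0),\dots,h(n-1))$ either is not a dense subset of $\mathbb{C}$ or contains an initial segment of $h$. This set is open and dense. There are countably many terms, and a point lying in all these sets is good.
\end{proof}

\begin{claim}\label{c:correct}
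If $h\in O_k$ is good, then $f(h)\in A_k$.
\end{claim}

\begin{proof}
Choose $s\prec h$ and $\dot q$ satisfying \eqref{e:force}. Since $s\in M_h$, we may take $\dot q\in M_h$. Let $\pi:\bar M\to M_h$ be the inverse of the transitive collapse, and write $\bar a=\pi^{-1}(a)$ for $a\in M_h$.

As $h$ is good, $\bar h=\pi^{-1}\circ h$ is $\bar{\mathbb{C}}$-generic over $\bar M$. So $M'=\bar M[\bar h]$ is a countable model, and it belongs to $V$. The value of $\pi^{-1}(\dot x)$ in $M'$ is $f(h)$, because each statement $f(h)\res m\prec\dot x$ is forced by an initial segment of $h$. Let $q\in\D_{\bar\gamma}^{M'}$ be the value of $\pi^{-1}(\dot q)$.

Apply Lemma \ref{l:sub} to $M'\in V$ and $e=\pi\res\bar\gamma$. We get a Hechler sequence $\vec d$ over $V$ of length $\gamma$ such that $\vec c=\vec d\circ e$ is Hechler over $M'$ and $q\in G_{M'}(\vec c\,)$. Thus $\bar h$ and $\vec c$ give an $\bar M$-generic filter on $\bar{\mathbb{P}}$ that contains $\pi^{-1}(s,\dot q)$. Under this filter the value of $\pi^{-1}(\dot\Gamma)$ is $\bar\Gamma=G_{\bar M}(\vec c\,)$. Let $\bar T$ be the value of $\pi^{-1}(\dot T_k)$ under $\bar\Gamma$. By \eqref{e:force} and elementarity,
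\[
\bar p\in\bar\Gamma,\qquad\text{and $\bar T$ has a branch of the form }(f(h),b)\text{ in }M'[\vec c\,].
\]

Put $G'=G_V(\vec d\,)$. Since $\D_\gamma$ is ccc, each of its maximal antichains that belongs to $M_h$ is a subset of $M_h$. Hence $\pi^{-1}[G'\cap M_h]$ is an $\bar M$-generic filter on $\D_{\bar\gamma}^{\bar M}$. By elementarity its generic real at a coordinate $\xi<\bar\gamma$ is $d_{\pi(\xi)}$, so its sequence of generic reals is $\vec c$. A generic filter is determined by this sequence, and therefore
\[
\pi^{-1}[G'\cap M_h]=\bar\Gamma.
\]
In particular $p\in G'$. Each node $t$ of $\bar T$ is forced into $\pi^{-1}(\dot T_k)$ by some $r\in\bar\Gamma$, and then $\pi(r)\in G'$ forces $\pi(t)\in\dot T_k$. So in $V[G']$ the pair $(f(h),\pi\circ b)$ is a branch of $\dot T_k^{G'}$. Since $f(h)\in V$, \ref{db} gives $f(h)\in A_k$.
\end{proof}

By Claims \ref{c:dense} and \ref{c:good}, the good points of $O_0\cup O_1$ form a comeager set. On this set $f^{-1}(A)$ agrees with the open set $O_0$, by Claim \ref{c:correct}. So $f^{-1}(A)$ has the property of Baire.
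\end{proof}

\subsection{The iteration}\label{ss:iteration}

Let $\kappa$ be as in Theorem \ref{t:hechler}; note that $\kappa\ge\aleph_2$. Let $G$ be $\D_\kappa$-generic over $V$, and put $W=V[G]$, $G_\alpha=G\cap\D_\alpha$ and $W_\alpha=V[G_\alpha]$. We use the following standard properties of the iteration; see \cite{BJ}.
\begin{itemize}
\item For $\alpha<\kappa$, fewer than $\kappa$ many $\D_\alpha$-names suffice to name all reals of $W_\alpha$. Fix such a set of names $R_\alpha$ for each $\alpha$, in $V$.
\item If $\alpha\le\kappa$ has uncountable cofinality, then each real of $W_\alpha$ lies in some $W_\beta$ with $\beta<\alpha$.
\item For $\alpha<\kappa$, $W$ is a generic extension of $W_\alpha$ by $\D_\kappa^{W_\alpha}$.
\item In $W$ we have $\bb=\cc=\kappa$.
\end{itemize}

\begin{lemma}\label{l:reflect}
For every $A\s\bs$ in $W$ there is $\alpha<\kappa$ such that:
\begin{enumerate}[label=(\arabic*)]
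\item $A\cap W_\alpha\in W_\alpha$;
\item if $U\in W_\alpha$ is a tree on $\N\times\omega$ and $\pr(U)^W$ meets $A$, then it meets $A$ in a point of $W_\alpha$; the same holds for $\bs\setminus A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a name $\dot A$ for $A$. Work in $W$. By the ccc and the regularity of $\kappa$, for each $\beta<\kappa$ there is $F(\beta)<\kappa$ with the following two properties. For every $\tau\in R_\beta$, some maximal antichain of $\D_\kappa$ in $V$ consisting of conditions that decide $\tau\in\dot A$ is contained in $\D_{F(\beta)}$. For every tree $U\in W_\beta$ on $\N\times\omega$, points as required in (2) exist in $W_{F(\beta)}$.

Let $\alpha<\kappa$ be closed under $F$ and of cofinality $\omega_1$. Then (2) holds, since each tree in question appears before stage $\alpha$. Moreover,
\[
A\cap W_\alpha=\Big\{\tau^{G_\alpha}\ \Big|\ \tau\in\bigcup_{\beta<\alpha}R_\beta\text{ and }r\Vdash_{\D_\kappa}\tau\in\dot A\text{ for some }r\in G_\alpha\Big\},
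\]
and the right-hand side belongs to $W_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hechler}]
We work in $W$. The implication \ref{h1} $\Rightarrow$ \ref{h2} is trivial.

\ref{h2} $\Rightarrow$ \ref{h3}: Since $|Z|<\bb$, there is a $\sigma$-compact $E\supseteq Z$. By Lemma \ref{l:compact} we can take $B=A\cap E$.

\ref{h3} $\Rightarrow$ \ref{h1}: Take $\alpha$ as in Lemma \ref{l:reflect} and put $A'=A\cap W_\alpha$. Applying \ref{h3} to $Z=\bs\cap W_\alpha$ gives $B\in\Top(\bs)$ with $B\cap W_\alpha=A'$. By Lemma \ref{l:down}, with $W_\alpha$ as the ground model, $A'$ is topological-universally Baire in $W_\alpha$.

Let $\mathbb{Q}\in W$ be a forcing notion, and let $\dot{\mathbb{Q}}\in W_\alpha$ be a $\D_\kappa^{W_\alpha}$-name for it. In $W_\alpha$ choose trees $T_0,T_1$ that project to $A'$ and its complement and are $\nu$-complementing, where $\nu$ bounds the sizes of $\D_\kappa$ and $\D_\kappa*\dot{\mathbb{Q}}$. Then their projections cover $\bs$ in $W$ and in every extension of $W$ by $\mathbb{Q}$. By Fact \ref{f:FMW} it remains to check that in $W$
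\[
\pr(T_0)\s A\qquad\text{and}\qquad\pr(T_1)\s\bs\setminus A,
\]
since equality then holds in both cases.

Suppose that $(x,b)\in W$ is a branch of $T_0$ and $x\notin A$. By the ccc there is a set $C\in W_\alpha$, countable in $W_\alpha$, with $\ran(b)\s C$. Let $U$ be the restriction of $T_0$ to $\N\times C$. Enumerating $C$ in $W_\alpha$, we may regard $U$ as a tree on $\N\times\omega$. As $x\in\pr(U)^W\setminus A$, Lemma \ref{l:reflect}(2) gives a point $y\in\pr(U)^W\setminus A$ that lies in $W_\alpha$. By absoluteness $y\in\pr(T_0)^{W_\alpha}=A'\s A$, a contradiction. The argument for $T_1$ is symmetric.

Finally, let $X$ be any Polish space and let $A\in\Cpt(X)$. There are a closed set $F\s\bs$ and a continuous bijection $\varphi:F\to X$, whose inverse is necessarily Borel \cite[Theorem 7.9 and Corollary 15.2]{Ke}. Put $A^*=\varphi^{-1}(A)$. If $Y$ is compact and $f:Y\to\bs$ is continuous, then $f^{-1}(F)$ is closed and compact. So $f^{-1}(A^*)$ has the property of Baire in $f^{-1}(F)$, and hence in $Y$. Thus $A^*\in\Cpt(\bs)=\Top(\bs)$. Since $A$ is the preimage of $A^*$ under the Borel map $\varphi^{-1}:X\to\bs$, Fact \ref{f:EP}\ref{borel} gives $A\in\Top(X)$.
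\end{proof}

\section{Concluding remarks}\label{s:concluding}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{t:main}]
Part \ref{m1} is Corollary \ref{c:zfc}. As $\Top\s\Cpt$ and $\Pol\s\CM$, it shows that in an uncountable Polish space neither $\Pol$ nor $\CM$ is contained in $\Top$ or in $\Cpt$. This gives the four refutable entries of the table.

Part \ref{m2} follows from Theorem \ref{t:hechler} with $\kappa=\aleph_2$, part \ref{m1} and Lemma \ref{l:bc}. Part \ref{m3} follows from Theorem \ref{t:b1}, part \ref{m1} and Fact \ref{f:EP}\ref{miller}.

For \ref{m4}, note that $\cc\le\aleph_2$ implies $\bb=\aleph_1$ or $\bb=\cc$. In the first case $\Top$, $\Cpt$ and $\Pol$ are distinct by Theorem \ref{t:b1} and part \ref{m1}. In the second case $\Top$, $\Pol$ and $\CM$ are distinct by Lemma \ref{l:bc} and part \ref{m1}.

The five provable entries hold by definition. The implications $\Cpt\Rightarrow\Top$ and $\Cpt\Rightarrow\Pol$ hold in the Hechler model, and $\CM\Rightarrow\Pol$ holds in the Miller model. All three fail under CH by Fact \ref{f:EP}\ref{luzin}.
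\end{proof}

Two further questions from \cite{EP} about compact domains reduce to Theorem \ref{t:main}.

\begin{corollary}\label{c:borel}
The compact-universally Baire sets are closed under Borel preimages between Polish spaces if and only if $\Cpt(X)=\Top(X)$ for all Polish $X$. So this closure property holds in the Hechler model and fails if $\bb=\aleph_1$.
\end{corollary}

\begin{proof}
One direction is Fact \ref{f:EP}\ref{borel}. For the other, let $A\in\Cpt(X)$. We may assume that $X$ is uncountable and fix a Borel isomorphism $\psi:2^\omega\to X$. The closure property gives $\psi^{-1}(A)\in\Cpt(2^\omega)=\Top(2^\omega)$. Then $A\in\Top(X)$ by Fact \ref{f:EP}\ref{borel}, applied to $\psi^{-1}$.
\end{proof}

\begin{corollary}\label{c:cubes}
The $\{2^\kappa\mid\kappa\text{ is a cardinal}\}$-universally Baire subsets of $X$ are exactly the members of $\CM(X)$. So, in $ZFC$, they differ from the compact-universally Baire sets in every uncountable Polish space.
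\end{corollary}

\begin{proof}
By Fact \ref{f:EP}\ref{test} these sets belong to $\CM(X)$. Conversely, by uniform continuity a continuous $f:2^\kappa\to X$ factors through the projection onto $2^I$ for some countable $I\s\kappa$. This projection is continuous and open, so its preimages preserve the property of Baire. The last statement follows from Corollary \ref{c:zfc}.
\end{proof}

The answers to Questions 14.1--14.9 of \cite{EP} are therefore as follows.
\begin{itemize}
\item The $ZFC$ examples requested in Questions 14.1, 14.3, 14.4, 14.6 and 14.7 exist. A single subset of $[0,1]$, given by Theorem \ref{t:nonmeasurable} for Lebesgue measure, serves for all five.
\item The $ZFC$ examples requested in Questions 14.2 and 14.5 do not exist, by Theorem \ref{t:hechler}. For Question 14.5 this can also be seen in the Miller model.
\item Questions 14.8 and 14.9 have negative answers, by Corollaries \ref{c:borel} and \ref{c:cubes}.
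\end{itemize}

\section{Open problems}\label{s:open}

The equalities $\Top=\Cpt$ and $\Pol=\CM$ can fail together, and each can hold without the other. We do not know about the remaining combination.

\begin{question}
Is it consistent that $\Top(\bs)=\Cpt(\bs)$ and $\Pol(\bs)=\CM(\bs)$ hold simultaneously?
\end{question}

By Section \ref{s:negative}, such a model must satisfy $\aleph_1<\bb<\cc$.

The proof of Lemma \ref{l:down} depends on the iterands being absolutely definable, so it does not apply to the usual models of forcing axioms.

\begin{question}
Is $\Top(\bs)=\Cpt(\bs)$ consistent with Martin's Axiom?
\end{question}

Finally, Lemma \ref{l:chain} rests on the existence of a countable base, and we know of no counterpart for measure. Our results leave the following problem of Mauldin and Grzegorek \cite[Problem 11.1]{Mi} open.

\begin{question}
Is it consistent that every universally measurable set has the property of Baire?
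\end{question}

\end{document}
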